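\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pproj}{\mathrm{P}_{\mathrm{proj}}}
\newcommand{\NPproj}{\mathrm{NP}_{\mathrm{proj}}}
\newcommand{\UCR}{\mathrm{R}}
\newcommand{\Quad}{\mathrm{Q}}

\title{A Short Proof of Completeness in Algebraic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isik proved that the Segre embedding of the universal circuit resultant is an
NP-complete sequence of projective varieties. We give a short, self-contained
proof over any field, with no normal form theorem for circuits. A separate
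argument shows that the solvable systems of homogeneous quadratic equations
form another complete sequence.
\end{abstract}

\maketitle

In the complexity theory of projective varieties introduced by Isik
\cite{isik}, a sequence of varieties lies in $\Pproj$ when small homogeneous
circuits compute equations for it, and $\NPproj$ consists of the projections
of such sequences. Related compact classes appear in \cite{basu,basupatel}.
The main theorem of \cite{isik} (Theorems 1.18 and 1.19 there) says that the
\emph{universal circuit resultant} is $\NPproj$-hard and that its Segre
embedding is $\NPproj$-complete.

The only earlier proof we know is the original one, which has three steps. An
arbitrary circuit is first brought into a normal form with six conditions, by
carrying the proof of a proposition of Raz \cite{raz} over to two gradings.
The result is then embedded as a subgraph of a universal circuit. Finally, the
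interior of the universal circuit is rewritten in Segre coordinates.

How much of this is needed? For hardness, the graph of the given circuit is
irrelevant. It is enough to reproduce the \emph{linear span} of the polynomials
it computes, and this span grows only when two non-constant polynomials are
multiplied. One induction therefore replaces the first two steps
(Proposition~\ref{propuniversal}). For the third step, the columns and rows of
a rank one matrix already give its two factors, so we feed them to the
unaltered circuit. This replaces the rewriting by the single identity
\eqref{eqsegre}. Section~\ref{secmain} contains the whole proof, for Isik's own
sequence and with his notion of reduction, and it quotes no results.

The universal circuit, which is adapted from \cite{raz}, and the reduction map
are taken from \cite{isik}. Treating linear operations as free is the idea of
Ostrowski's nonscalar complexity (see \cite{bcs}). It also underlies the
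generic computations of \cite[Chapter 5]{burgisser}, which Isik mentions as a
possible alternative basis for his construction. The description of the Segre
variety by rank one matrices is classical.

Section~\ref{secquadrics} is an addition, and the proof of Isik's theorem does
not use it. The completeness of the resultant of quadrics is left open in
\cite[\S2.1]{isik}. We prove it when the number of quadrics may exceed the
number of variables, and observe that over an algebraically closed field it is
false for square systems. This gives a complete sequence with no universal
circuit in either its definition or its proof.

\section{Completeness for Projective Varieties}\label{secmain}

Fix fields $\FF\subset\KK$. Circuits and linear maps have coefficients in
$\FF$, and points have coordinates in $\KK$. The usual choices are $\KK=\FF$
and $\KK=\overline{\FF}$.

\subsection{Circuits and programs}
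An \emph{arithmetic circuit} is a directed acyclic multigraph whose edges carry
weights in $\FF$. Its sources hold variables or constants. Each other gate
forms the sum or the product of the weighted values arriving at it. The sinks
are the outputs, and the size is the number of edges. The variables may be
divided into groups, in which case degrees are vectors, compared
coordinatewise. The circuit is \emph{homogeneous} if the value of every gate is
homogeneous in each group.

We read a homogeneous circuit one binary operation at a time. Its non-constant
outputs then occur in a \emph{program}: a list of non-constant homogeneous
polynomials that begins with the variables, and in which each later entry is
\begin{itemize}
\item[-] a linear combination of at most two earlier entries of its own degree,
or
\item[-] a product of two earlier entries.
\end{itemize}
Here constant factors are absorbed into the coefficients, zero values are
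skipped, and summands of the wrong degree, which must cancel, are left out. A
gate with $k$ incoming edges contributes at most $k$ entries.

\subsection{Classes and reductions}
We recall the notions of \cite{isik}. In a sequence indexed by $\nu$, the
ambient dimensions are always polynomially bounded in $\nu$.

\begin{definition}
A sequence $(Y_\nu\subset\PP^{a(\nu)-1}\times\PP^{m(\nu)-1})$ belongs to
$\Pproj$ if each $Y_\nu$ is the zero-set of the outputs of a homogeneous
circuit, where the size of the circuit and the number and degrees of its
outputs are polynomially bounded. The sequences $(\pi(Y_\nu))$ obtained from
these by projecting to the first factor form the class $\NPproj$.
\end{definition}

Write $x$ and $y$ for the coordinates on the two factors. We may discard zero
equations and replace each remaining equation $f$ by all the products
$x_iy_jf$. So we assume that the equations of a given $Y_\nu$ have positive
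degree in both $x$ and $y$.

\begin{definition}
A sequence $(X_\nu\subset\PP^{a(\nu)-1})$ \emph{reduces} to $(X'_\nu)$ if
$X_\nu=\rho_\nu^{-1}(X'_{p(\nu)})$, with $p$ polynomially bounded and
$\rho_\nu$ induced by an injective linear map. When the target is a product of
projective spaces, each component of $\rho_\nu$ is either such a map or
constant. A sequence to which all of $\NPproj$ reduces is
\emph{$\NPproj$-hard}. It is \emph{$\NPproj$-complete} if it also belongs to
$\NPproj$.
\end{definition}

A family indexed by pairs $(n,m)$ of positive integers is made into a sequence
by listing the pairs in order of increasing $n+m$. Polynomial bounds in the
position are then the same as polynomial bounds in $n+m$.

\subsection{The universal circuit}
The circuit $\Phi_{n,m}$ has inputs $x_1,\dots,x_n$ and $y_1,\dots,y_m$, and
one \emph{block} for each $r\in\{1,\dots,n\}^2$. Different blocks share only
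the inputs. Block $r$ has a set of gates $L_d$ for each non-zero degree
$d\le r$. By a \emph{selector of degree $d$} we mean a sum gate with one
incoming edge from each gate of $L_d$.
\begin{itemize}
\item[-] $L_{(1,0)}$ consists of the $x_i$, and $L_{(0,1)}$ of the $y_j$.
\item[-] Every other $L_d$ consists of product gates, at least $n$ of
\emph{type} $(e,e')$ for each splitting $d=e+e'$ into non-zero degrees. Such a
gate multiplies a selector of degree $e$ by a selector of degree $e'$, and
these two selectors feed no other gate.
\item[-] The outputs are at least $n$ further selectors of degree $r$.
\end{itemize}
The numbers of gates may be chosen in any way that keeps the number $N$ of
edges polynomially bounded in $n+m$.

\begin{remark}
Isik's circuit is the case where the number of product gates of each type is a
constant multiple of $n^2+n+m$. (The index ranges in \cite[\S1.4]{isik} have to
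be read as allowing one coordinate of a degree to be zero, since otherwise
$x_1y_1$ could not be computed.) If spare gates or blocks are kept as
additional outputs, they receive weight $0$ in the next proof and nothing else
changes.
\end{remark}

\begin{proposition}\label{propuniversal}
Let $f_1,\dots,f_k$, with $k\le n$, be entries of a program in $x,y$ that has
at most $n$ products. Suppose their degrees lie in $\{1,\dots,n\}^2$. Then, for
some non-zero vector $\tau\in\FF^N$ of edge weights, the non-zero outputs of
$\Phi_{n,m}$ are exactly $f_1,\dots,f_k$.
\end{proposition}

\begin{proof}
Start with weight $1$ on the edges entering product gates and weight $0$ on all
others. The former will not change, so $\tau\neq0$. Fix a block $r$ and mark
the inputs as \emph{used}. We go in order through the entries $g$ of degree
$d\le r$, arranging that
\begin{center}
$g$ is a linear combination of the values of the used gates in $L_d$.
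\end{center}
Once this holds, any fresh selector of degree $d$ can be made to compute $g$,
with non-zero weights only on edges from gates already used.

If $g$ is a variable or a linear combination of earlier entries, there is
nothing to do. If $g=hh'$, take an unused gate of type $(\deg h,\deg h')$, make
its two selectors compute $h$ and $h'$, and mark it as used. Such a gate exists
because the program has at most $n$ products. Its outgoing edges still have
weight $0$, so the gates used earlier keep their values.

At the end, make one output selector compute each $f_i$ of degree $r$. The
other outputs of the block remain zero.
\end{proof}

\subsection{The Universal Circuit Resultant}
Let $\Phi'_{n,m}$ be $\Phi_{n,m}$ with its edge weights replaced by variables
$t_1,\dots,t_N$. Formally, a gate that multiplies by $t_j$ is inserted in the
$j$th edge. Write $|d|=d_1+d_2$. By induction on $|d|$, the gates of $L_d$ and
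the selectors of degree $d$ are homogeneous of degree $d$ in $(x,y)$, and
homogeneous in $t$ of degrees $4|d|-4$ and $4|d|-3$ respectively. So
$\Phi'_{n,m}$ is homogeneous in the three groups $x,y,t$, and its outputs
$F(x,y,t)$ have total degree at most $10n$.

\begin{definition}
The \emph{universal circuit resultant}
$\UCR_{n,m}\subset\PP^{n-1}\times\PP^{N-1}$ is the set of pairs $([x],[t])$ for
which the outputs $F(x,y,t)$ have a common zero $[y]\in\PP^{m-1}$. We write
$\sigma\UCR_{n,m}\subset\PP^{nN-1}$ for its image under the Segre embedding
$\sigma([x],[t])=[xt^{\mathsf T}]$.
\end{definition}

\begin{theorem}[Isik]\label{thmhard}
The sequences $(\UCR_{n,m})$ and $(\sigma\UCR_{n,m})$ are $\NPproj$-hard.
\end{theorem}

\begin{proof}
Let $X=\pi(Y)$ be the $\nu$th term of a sequence in $\NPproj$, where
$Y\subset\PP^{a-1}\times\PP^{m-1}$ has equations $f_1,\dots,f_k$. Choose
$n\ge a$, polynomially bounded in $\nu$, so large that
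Proposition~\ref{propuniversal} applies to these equations, and let $\tau$ be
the resulting weights. For $x\in\KK^a\setminus\{0\}$ put
$\bar x=(x,0,\dots,0)\in\KK^n$. The outputs $F(\bar x,y,\tau)$ are the
$f_i(x,y)$ together with zeros. As $\sigma$ is injective,
\[
[x]\in X\iff([\bar x],[\tau])\in\UCR_{n,m}
\iff[\bar x\tau^{\mathsf T}]\in\sigma\UCR_{n,m}.
\]
The maps $x\mapsto\bar x$ and $x\mapsto\bar x\tau^{\mathsf T}$ are linear and
injective, so these are reductions.
\end{proof}

\begin{theorem}[Isik]\label{thmcomplete}
The sequence $(\sigma\UCR_{n,m})$ is $\NPproj$-complete.
\end{theorem}

\begin{proof}
It remains to prove membership in $\NPproj$. Let $z$ be an $n\times N$ matrix
of variables, with columns $z_{*j}$ and rows $z_{i*}$. Define
$Z\subset\PP^{nN-1}\times\PP^{m-1}$ by the $2\times2$ minors of $z$ and the
polynomials $F(z_{*j},y,z_{i*})$, for all $i,j$ and all outputs $F$. The latter
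are computed by $nN$ copies of $\Phi'_{n,m}$ with their inputs renamed, and
each copy is homogeneous in $z$ and in $y$. So the sets $Z$ form a sequence in
$\Pproj$.

The minors vanish at $z\ne0$ exactly when $z=xt^{\mathsf T}$ with $x,t\ne0$. In
that case, if $F$ has degree $\alpha$ in $x$ and $\gamma$ in $t$,
\begin{equation}\label{eqsegre}
F(z_{*j},y,z_{i*})=F(t_jx,\,y,\,x_it)=t_j^{\alpha}x_i^{\gamma}\,F(x,y,t).
\end{equation}
Some $x_it_j$ is non-zero, so these values vanish for all $i,j$ if and only if
$F(x,y,t)=0$. Hence $\pi(Z)=\sigma\UCR_{n,m}$.
\end{proof}

\section{An alternative complete sequence}\label{secquadrics}

A program can be turned into quadratic equations by giving each entry its own
unknown, as in \cite{bss}. Homogenizing those equations creates false solutions
at infinity. A Veronese embedding of high degree also gives quadratic equations
\cite{mumford} and creates no false solutions, but it needs exponentially many
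coordinates. We combine the two ideas by keeping only polynomially many forms
of high degree, chosen according to the program.

\subsection{Programs and quadrics}
Let $g_1,\dots,g_s$ be a program in a single group of variables
$z_1,\dots,z_\ell$, so that $g_j=z_j$ for $j\le\ell$. Suppose that
$d_v=\deg g_v\le r$ for all $v$. Put $D=D_0=sr$, and let $D_v=k_vd_v$ be the
largest multiple of $d_v$ not exceeding $D_{v-1}$. Each step loses less than
$r$, so
\[
D\ge D_1\ge\dots\ge D_s>0,\qquad k_v\ge1,\qquad k_1=\dots=k_\ell=D.
\]
For a form $h$ of degree at most $D$, write $[h]_i=z_i^{D-\deg h}h$. Let $M$ be
the set of forms
\[
[g_u^pg_w^q]_i\qquad\text{with}\quad p,q\ge0,\quad
\frac{p}{k_u}+\frac{q}{k_w}\le1,
\]
for all $u,w,i$. The inequality ensures that $\deg(g_u^pg_w^q)\le D$. The set
$M$ has at most $\ell s^2(D+1)^2$ elements, and contains all $[1]_i=z_i^D$ and
all $[g_v]_i$. Let $W$ be its span over $\FF$. Call an $\FF$-linear map
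$\phi:W\to\KK$ \emph{multiplicative} if
\begin{equation}\label{eqmult}
\phi(\mu_1)\phi(\mu_2)=\phi(\mu_3)\phi(\mu_4)
\end{equation}
whenever $\mu_1,\dots,\mu_4\in M$ satisfy $\mu_1\mu_2=\mu_3\mu_4$. Evaluation
at a non-zero point of $\KK^\ell$ is a non-zero multiplicative map.

\begin{proposition}\label{propquadrics}
If $\phi\ne0$ is multiplicative, then there are an index $i$, a scalar $c\ne0$
and a non-zero $\zeta\in\KK^\ell$ such that $\phi[g_v]_i=c\,g_v(\zeta)$ for all
$v$.
\end{proposition}

\begin{proof}
Suppose first that $c=\phi(z_i^D)\ne0$ for some $i$. Put
$\zeta_j=\phi[z_j]_i/c$, so that $\zeta_i=1$. The formula follows by induction
on $v$: use linearity when $g_v$ is a linear combination, and the relation
$[g_v]_i[1]_i=[g_u]_i[g_w]_i$ when $g_v=g_ug_w$.

Now suppose that $\phi(z_i^D)=0$ for all $i$. We show that $\phi=0$. Call $v$
\emph{null} if $\phi[g_v^p]_i=0$ for all $i$ and all $0\le p\le k_v$.

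(a) \emph{Every $j\le\ell$ is null.} The cases $p=0$ and $p=D$ are the
assumption. For $0<p<D$, use induction on $p$ and
$(\phi[z_j^p]_i)^2=\phi[z_j^{p-1}]_i\,\phi[z_j^{p+1}]_i$.

(b) \emph{If $u,w$ are null and $p/k_u+q/k_w\le1$, then
$\phi[g_u^pg_w^q]_i=0$.} By symmetry assume $q/k_w\le1/2$, and put
$b=\min(2p,k_u)$. The number $(2p-b)/k_u+2q/k_w$ equals either $2q/k_w$ or
$2(p/k_u+q/k_w)-1$, so it is at most $1$. Hence \eqref{eqmult} applies and gives
\[
(\phi[g_u^pg_w^q]_i)^2=\phi[g_u^b]_i\;\phi[g_u^{2p-b}g_w^{2q}]_i=0.
\]

(c) \emph{If $g_v$ is formed from $g_u$ and $g_w$, where $u,w<v$ are null, then
$v$ is null.} For $e\le k_v$, the power $g_v^e$ is a linear combination of
products $g_u^pg_w^q$ with $pd_u+qd_w=ed_v$. Each of them satisfies
\[
\frac{p}{k_u}+\frac{q}{k_w}=\frac{pd_u}{D_u}+\frac{qd_w}{D_w}
\le\frac{ed_v}{D_v}\le1,
\]
so (b) applies.

By (a) and (c) every index is null. By (b), $\phi$ vanishes on $M$.
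\end{proof}

\subsection{The Resultant of Many Quadrics}
In the projective space of $n$-tuples of quadratic forms in $m$ variables, let
$\Quad_{n,m}$ be the set of tuples that have a common zero in $\PP^{m-1}$.

\begin{theorem}\label{thmquadrics}
The sequence $(\Quad_{n,m})$ is $\NPproj$-complete.
\end{theorem}

\begin{proof}
The set $\Quad_{n,m}$ is the projection of the zero-set of $n$ generic
quadrics. These have degree $(1,2)$ and $O(m^2)$ terms each, so the sequence is
in $\NPproj$.

Let $X=\pi(Y)$ be a term of a sequence in $\NPproj$, with
$Y\subset\PP^{a-1}\times\PP^{b-1}$. Then $[x]\in X$ if and only if some
non-zero $a\times b$ matrix $z$ satisfies
\begin{equation}\label{eqz}
x_jz_{j'k}-x_{j'}z_{jk}=0,\qquad x_{j'}\,f(z_{*k},z_{j*})=0
\end{equation}
for all $j,j',k$ and all equations $f$ of $Y$. Indeed, the first equations say
that $z=xy^{\mathsf T}$ for some $y\ne0$, and the second then say that
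$f(x,y)=0$, as in \eqref{eqsegre}.

Number the entries of $z$ as $z_1,\dots,z_\ell$, and take a program
$g_1,\dots,g_s$ of polynomial length containing the non-zero polynomials
$f(z_{*k},z_{j*})$. An entry depends only on entries of no larger degree, so
we may assume that all degrees in the program are polynomially bounded. Each
equation in \eqref{eqz} has the form $\sum_v\lambda_v(x)g_v(z)=0$, where the
$\lambda_v$ are linear forms and the $g_v$ that occur have the same degree.
Replace it by the equations
\begin{equation}\label{eqphi}
\sum_v\lambda_v(x)\,\phi[g_v]_i=0\qquad(1\le i\le\ell).
\end{equation}
If $z\ne0$ solves \eqref{eqz}, then evaluation at $z$ is a non-zero
multiplicative solution of \eqref{eqphi}. Conversely,
Proposition~\ref{propquadrics} turns any such solution into a non-zero solution
$\zeta$ of \eqref{eqz}.

Take as unknowns the values $\phi_1,\phi_2,\dots$ of $\phi$ on a basis of $W$,
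and one more unknown $\phi_0$. Multiply the equations \eqref{eqmult} by every
$x_j$, multiply the equations \eqref{eqphi} by every unknown, and add the
equations $x_j\phi_0^2=0$. We obtain polynomially many quadrics, and they have
a common non-zero solution exactly when $[x]\in X$. Their coefficients depend
linearly on $x$, and the last group makes this dependence injective. This is
the required reduction.
\end{proof}

\begin{remark}
Square systems are not enough. If $\KK$ is algebraically closed, then
$\Quad_{m,m}$ is the zero-set of one form, the classical resultant
\cite[Chapter 13]{gkz}. Its preimage under a linear map is again the zero-set
of one form, so not even a point of $\PP^2$ reduces to it.
\end{remark}

\begin{remark}
Theorem~\ref{thmquadrics} uses both the projective witnesses and the degree
bound in the definition of $\NPproj$. It makes no claim about completeness of
the homogeneous Nullstellensatz for the full class NP of \cite{bss}.
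\end{remark}

\end{document}
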